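\documentclass{amsart}

\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cCFL}{\mathcal{C\!F\!L}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\HFKh}{\widehat{\mathit{HFK}}}
\newcommand{\PD}{\mathit{PD}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\ws}{\mathbf{w}}
\newcommand{\zs}{\mathbf{z}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Spin}{Spin}

\title[Handlebodies and strongly homotopy-ribbon concordances]
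{Handlebodies, knot Floer homology and strongly homotopy-ribbon concordances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Miller and Zemke's theorem that a strongly
homotopy-ribbon concordance induces a left invertible map on the knot Floer
complex. Such a concordance is a product outside of a handlebody, and this
reduces the theorem to computing the grading of a single element.
\end{abstract}

\maketitle

\section{Introduction}

Let $K_0$ and $K_1$ be oriented knots in $S^3$. A \emph{concordance} from $K_0$
to $K_1$ is a smooth, properly embedded annulus $C\subseteq[0,1]\times S^3$
whose oriented boundary is $-\{0\}\times K_0\cup\{1\}\times K_1$. It is
\emph{ribbon} if its height function is Morse and has no critical points of
index 2. Gordon \cite[Lemma~3.1]{Gordon} showed that ribbon concordances have
the following property:

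\begin{define}\label{def:shr}
A concordance from $K_0$ to $K_1$ is \emph{strongly homotopy-ribbon} if its
exterior has a handle decomposition, relative to the exterior of $K_0$, in
which every handle has index 1 or 2.
\end{define}

Zemke \cite{ZemRibbon} proved that ribbon concordances induce injections on
knot Floer homology, and Miller and Zemke \cite{MZ} extended this to strongly
homotopy-ribbon concordances. In this paper, we give a simpler proof of their
theorem.

\subsection{Knot Floer homology and the doubled concordance}

Ozsv\'ath and Szab\'o \cite{OSKnots}, and independently Rasmussen
\cite{Rasmussen}, associate to a knot $K\subseteq S^3$ a bigraded
$\bF_2$-vector space $\HFKh(K)$ and a graded, $\Z\oplus\Z$-filtered chain
complex $\CFK^\infty(K)$ over $\bF_2[U,U^{-1}]$.

A \emph{decoration} of a concordance $C$ is a choice of two disjoint
\emph{dividing arcs} on $C$, each joining $K_0$ to $K_1$. A decorated
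concordance induces grading preserving maps
\[
\widehat{F}_C\colon \HFKh(K_0)\to\HFKh(K_1)\qquad\text{and}\qquad
F_C\colon \CFK^\infty(K_0)\to\CFK^\infty(K_1).
\]
The first is due to Juh\'asz and Marengon \cite{JCob,JM}, and the second to
Zemke \cite{ZemTQFT}. The map $F_C$ is defined up to filtered,
$\bF_2[U,U^{-1}]$-equivariant chain homotopy, which we denote by $\simeq$.
Write $\bar{C}$ for the concordance from $K_1$ to $K_0$ given by running $C$
and its decoration backwards.

\begin{thm}[{\cite[Theorem~1.2]{MZ}}]\label{thm:main}
Let $C$ be a strongly homotopy-ribbon concordance from $K_0$ to $K_1$, with
any decoration. Then
\[
F_{\bar{C}}\circ F_C\simeq \id_{\CFK^\infty(K_0)}\qquad\text{and}\qquad
\widehat{F}_{\bar{C}}\circ\widehat{F}_C=\id_{\HFKh(K_0)}.
\]
In particular, $F_C$ has a left inverse and $\widehat{F}_C$ is injective.
\end{thm}

Earlier proofs convert the double $\bar{C}\circ C$ into a standard cobordism,
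and follow the induced map along the way. Miller and Zemke work out a handle
decomposition of the double, including the attaching spheres of its 3-handles.
They then unlink $K_0$ from the 2-handles by repeatedly tubing to 2-spheres,
which preserves the map by a lemma from \cite{ZemRibbon}. Daemi, Lidman,
Vela-Vick and Wong \cite{DLVW}, who treat ribbon homology cobordisms between
general 3-manifolds, present the double as a surgery along loops, and prove a
surgery formula in terms of the action of $H_1$. Guth \cite{Guth} combines
their method with Zemke's in the link Floer TQFT.

Our proof uses no Kirby calculus, sphere tubing, surgery formula or
$H_1$-action. A Kirby diagram with only 1-handles and 2-handles is a thickened
graph, so it lies in a handlebody $H\subseteq S^3$, of some genus $g$. Hence
the double and the product differ only in how one copy of
\[
\partial([0,2]\times H)\cong \#^g(S^1\times S^2)
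\]
is filled in. Each filling determines an element of the Floer complex of this
3-manifold. Both elements are non-zero, and both lie in the top bigrading,
which has rank one. They are therefore equal.

The idea of doubling comes from \cite{ZemRibbon}. So does the idea of comparing
two fillings in a bigrading of rank one, which is applied to disks in
$D^2\times S^2$ in \cite[Lemma~3.1]{ZemRibbon} and \cite[Lemma~4.2]{MZ}. The
new ingredient is the handlebody $H$. With it, an argument of the same length
as the proof of that one lemma gives the whole theorem.

\begin{rem}\label{rem:h}
Miller and Zemke note that their theorem remains true when $[0,1]\times S^3$ is
replaced by any smooth $h$-cobordism $W$ from $S^3$ to itself. We work in this
generality throughout.
\end{rem}

The Seifert genus $g_3(K)$ is the largest Alexander grading in which $\HFKh(K)$
is non-zero \cite{OSGenus}, so we also recover the application in \cite{MZ}:

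\begin{cor}
If $K_0$ admits a strongly homotopy-ribbon concordance to $K_1$, then
$g_3(K_0)\le g_3(K_1)$.
\end{cor}

\section{Strongly homotopy-ribbon concordances and handlebodies}

In this section, we construct the handlebody $H$. Let $C\subseteq W$ be a
decorated, strongly homotopy-ribbon concordance. Once a tubular neighborhood of
$C$ is glued back in, Definition~\ref{def:shr} says that $(W,C)$ is obtained
from
\[
([0,1]\times S^3,\,[0,1]\times K_0)
\]
by attaching 1-handles and then 2-handles to the top boundary, away from the
knot. We may assume that the dividing arcs are $[0,1]\times\{p,q\}$, for two
points $p,q\in K_0$. Indeed, up to isotopy they are traced out by two points
under an isotopy $\phi_t$ of the pair $(S^3,K_0)$, and we may change
coordinates by $(t,x)\mapsto(t,\phi_t(x))$.

\begin{lem}\label{lem:handlebody}
After an isotopy of the attaching maps, there is a 3-dimensional handlebody
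$H\subseteq S^3$ such that the following hold:
\begin{enumerate}
\item\label{H1} The handles meet $\{1\}\times S^3$ only in $\{1\}\times\Int H$.
\item\label{H2} The intersection $H\cap K_0$ is a boundary-parallel arc $a$ in
$H$, with $p\in\Int a$ and $q\notin a$.
\end{enumerate}
\end{lem}

\begin{proof}
The feet of the 1-handles form a disjoint union $B$ of balls in
$S^3\setminus K_0$. Make the attaching circles of the 2-handles transverse to
$\partial B$. They then meet $S^3\setminus\Int B$ in finitely many disjoint
circles and arcs, and the arcs end on $\partial B$. The union of $B$ with thin
tubes around these circles and arcs is a disjoint union of handlebodies in
$S^3\setminus K_0$.

Add a small ball centered at $p$, meeting $K_0$ in a diameter, and connect all
of the pieces by further thin tubes which miss $K_0$. Let $H$ be a slight
enlargement of the result. It is connected, and is built from 3-dimensional
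0-handles and 1-handles, so it is a handlebody. Property~\eqref{H1} holds once
the attaching regions of the 2-handles are thin enough. For
Property~\eqref{H2}, push the diameter to the boundary of the small ball along
a half-disk which avoids the feet of the connecting tubes.
\end{proof}

The handlebody $H$ may be knotted, and may link $K_0$ in a complicated way.
This will play no role.

\section{A decomposition of the doubled concordance}

We now compare two decorated concordances from $K_0$ to itself, the product and
the double:
\[
(X_1,C_1)=([-1,3]\times S^3,\,[-1,3]\times K_0)\qquad\text{and}\qquad
(X_2,C_2)=(\bar{W}\circ W,\,\bar{C}\circ C).
\]
The dividing arcs of $C_1$ are $[-1,3]\times\{p,q\}$. Both $X_1$ and $X_2$ have
the integral homology of $S^3$. Let $g$ be the genus of $H$.

\begin{lem}\label{lem:double}
For $i=1,2$, there are decompositions
\[
(X_i,C_i)=(P,S)\cup_{(Y,O)}(N_i,D_i),\qquad N_i\subseteq \Int X_i,
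\]
with the following properties:
\begin{enumerate}
\item The pair $(P,S)$ and its dividing arcs do not depend on $i$.
\item The pair $(Y,O)=\partial(N_i,D_i)$ is an unknot in $\#^g(S^1\times S^2)$.
\item The surface $D_i$ is a disk with one dividing arc.
\item $\chi(N_i)=1-g$ and $\sigma(N_i)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $(N_1,D_1)=([0,2]\times H,\,[0,2]\times a)$, with corners rounded, and let
$(P,S)$ be the complement of its interior in $(X_1,C_1)$. Its boundary $(Y,O)$
is the double of $(H,a)$. Thus $Y\cong\#^g(S^1\times S^2)$, and $O$ bounds a
disk in $Y$ because $a$ is boundary-parallel.

Write $V=S^3\setminus\Int H$, and let $Z\subseteq W$ be the union of
$[0,1]\times H$ with all of the handles. By Lemma~\ref{lem:handlebody}, $W$ is
the union of $[0,1]\times V$ and $Z$ along $[0,1]\times\partial H$, and
$\{1\}\times V$ lies in the outgoing boundary of $W$. Doubling along the
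outgoing boundary gives
\[
\bar{W}\circ W=([0,2]\times V)\cup N_2,\qquad\text{where}\qquad
N_2=Z\cup\bar{Z},
\]
and
\[
\partial N_2=(\{0,2\}\times H)\cup([0,2]\times\partial H)=\partial N_1.
\]
In this description, the doubled concordance is $[0,2]\times K_0$, with
dividing arcs $[0,2]\times\{p,q\}$. It meets $N_2$ in the disk
$D_2=[0,2]\times a$. After we add a collar to each end of the double, the
complement of the interior of $(N_2,D_2)$ is exactly $(P,S)$. The only dividing
arc on either $D_i$ is $[0,2]\times\{p\}$.

Finally, $\chi(X_i)=\chi(Y)=0$, so $\chi(N_2)=-\chi(P)=\chi(N_1)=1-g$. The
intersection form of $N_i$ vanishes, since $N_i\subseteq X_i$ and $H_2(X_i)=0$.
\end{proof}

\section{Proof of the main theorem}

We first recall the general properties of the link Floer TQFT that we need.
All of our links are oriented and null-homologous, meet every component of the
ambient 3-manifold, and carry one $\ws$ basepoint and one $\zs$ basepoint on
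each component.

\begin{define}[\cite{JCob,ZemTQFT}]
A \emph{decorated link cobordism} $(X,\Sigma)\colon(M,L)\to(M',L')$ is an
oriented cobordism $X$ from $M$ to $M'$, with a properly embedded, oriented
surface $\Sigma$ bounded by $-L\cup L'$. The surface is split by a dividing
1-manifold into two subsurfaces, $\Sigma_{\ws}$ and $\Sigma_{\zs}$. Each link
component meets $\Sigma_{\ws}$ in one arc, containing its $\ws$ basepoint, and
meets $\Sigma_{\zs}$ in one arc, containing its $\zs$ basepoint.
\end{define}

Let $R=\bF_2[u,v]$. For $\frs\in\Spin^c(M)$, the link Floer complex
$\cCFL^-(M,L,\frs)$ is a complex of free $R$-modules. When $\frs$ is torsion it
has a bigrading $(\gr_{\ws},\gr_{\zs})$, in which $u$ and $v$ have degrees
$(-2,0)$ and $(0,-2)$. The empty manifold is assigned $R$, with $1$ in
bigrading $(0,0)$. For a knot $K\subseteq S^3$, setting $u=v=0$ and taking
homology gives $\HFKh(K)$. Inverting $u$ and $v$ and keeping the part where
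$\gr_{\ws}=\gr_{\zs}$ gives $\CFK^\infty(K)$, with $U=uv$ and the filtration by
powers of $u$ and $v$.

A decorated link cobordism and a structure $\frs\in\Spin^c(X)$ determine an
$R$-linear chain map $F_{X,\Sigma,\frs}$ between the complexes of the two ends,
up to $R$-linear chain homotopy \cite[Theorem~A]{ZemTQFT}. We omit $\frs$ when
it is unique. By construction, product cobordisms induce the identity, and
disjoint unions correspond to tensor products over $R$. We use three further
properties.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:comp} \emph{Composition} \cite[Theorem~B]{ZemTQFT}. If
$(X,\Sigma)=(X'',\Sigma'')\circ(X',\Sigma')$, then
\[
F_{X'',\Sigma'',\frs''}\circ F_{X',\Sigma',\frs'}\simeq
\sum_{\frs} F_{X,\Sigma,\frs},
\]
summed over those $\frs\in\Spin^c(X)$ which restrict to $\frs'$ and $\frs''$.

\item\label{F:gr} \emph{Gradings} \cite[Theorem~1.4]{ZemGradings}. Suppose that
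$\frs$ is torsion on $\partial X$, and that $\partial\Sigma$ has $n$
components. Then $F_{X,\Sigma,\frs}$ shifts $\gr_{\ws}$ by
\[
\frac{c_1(\frs)^2-2\chi(X)-3\sigma(X)}{4}+\chi(\Sigma_{\ws})-\frac{n}{2}.
\]
The shift in $\gr_{\zs}$ is given by the same formula, with $\frs-\PD[\Sigma]$
and $\Sigma_{\zs}$ in place of $\frs$ and $\Sigma_{\ws}$.

\item\label{F:nonzero} \emph{Non-vanishing} \cite[Theorem~1.7]{ZemGradings}.
Suppose that $X$ is a cobordism from $S^3$ to $S^3$ with $b_1(X)=b_2^+(X)=0$,
and that $\Sigma$ is any decorated concordance in $X$. After inverting $u$ and
$v$, the map $F_{X,\Sigma,\frs}$ induces an isomorphism between the homologies
of the two ends, each of which is $\bF_2[u^{\pm1},v^{\pm1}]$. In particular,
$F_{X,\Sigma,\frs}\not\simeq 0$.
\end{enumerate}

We also need the complex of the unknot $O$ in $Y=\#^g(S^1\times S^2)$. Since
$H^2(Y)$ is torsion-free, there is a unique $\frs_0\in\Spin^c(Y)$ with
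$c_1(\frs_0)=0$. Take the standard genus $g$ Heegaard diagram, in which each
$\beta$ curve is a small translate of an $\alpha$ curve and meets it twice, and
place the two basepoints side by side, outside of the bigons. This gives
\begin{equation}\label{eq:unknot}
\cCFL^-(Y,O,\frs_0)\cong
\left((\bF_2)_{(\frac12,\frac12)}\oplus(\bF_2)_{(-\frac12,-\frac12)}\right)^{\otimes g}
\otimes_{\bF_2}R,
\end{equation}
with zero differential, where the subscripts record bigradings. (This is the
usual complex $\mathit{CF}^-(Y,\frs_0)$, with $U=uv$; see
\cite[Section~9]{OSDisks}.) Since $u$ and $v$ lower the gradings, there is
exactly one non-zero element in bigrading $(\frac g2,\frac g2)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the decompositions of Lemma~\ref{lem:double}. Place a basepoint on each
of the two arcs into which the dividing set cuts $O$. The pieces are then
decorated link cobordisms
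\[
(N_i,D_i)\colon\emptyset\to(Y,O)\qquad\text{and}\qquad
(P,S)\colon(S^3,K_0)\sqcup(Y,O)\to(S^3,K_0).
\]

Since $H^2(X_i)=0$, each $X_i$ has a unique $\Spin^c$ structure. Let $\frt_i$
be its restriction to $N_i$, and let $\frs$ be the restriction to $P$ of the
structure on $X_1$. These all have $c_1=0$, so they all restrict to $\frs_0$ on
$Y$. Hence, for each $i$, the structures $\frs$ and $\frt_i$ glue together to
give the unique structure on $X_i$. View $X_i$ as the disjoint union of a
product cobordism with $N_i$, followed by $P$. The sum in \ref{F:comp} has
exactly one term, so
\begin{equation}\label{eq:factor}
F_{X_i,C_i}\simeq F_{P,S,\frs}(-\otimes\theta_i),\qquad\text{where}\qquad
\theta_i=F_{N_i,D_i,\frt_i}(1)\in\cCFL^-(Y,O,\frs_0).
\end{equation}
By \ref{F:nonzero}, the left side is not null-homotopic, so $\theta_i\neq0$.

The classes $c_1(\frt_i)$ and $\PD[D_i]$ vanish, as they are restricted from
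$H^2(X_i)=0$. The dividing arc cuts $D_i$ into two disks. By \ref{F:gr} and
Lemma~\ref{lem:double},
\[
\gr_{\ws}(\theta_i)=\gr_{\zs}(\theta_i)=\frac{-2(1-g)}{4}+1-\frac12=\frac g2.
\]
Equation~\eqref{eq:unknot} now forces $\theta_1=\theta_2$. Using \ref{F:comp}
and Equation~\eqref{eq:factor}, we conclude that
\[
F_{\bar{W},\bar{C}}\circ F_{W,C}\simeq F_{X_2,C_2}\simeq F_{X_1,C_1}\simeq\id
\]
on $\cCFL^-(S^3,K_0)$.

These maps preserve the bigrading by \ref{F:gr}, so we may replace the
$R$-linear homotopy by its homogeneous part of degree $(1,1)$. Inverting $u$
and $v$ then gives a filtered, $\bF_2[U,U^{-1}]$-equivariant homotopy
$F_{\bar{C}}\circ F_C\simeq\id$ on $\CFK^\infty(K_0)$. Setting $u=v=0$ instead
gives $\widehat{F}_{\bar{C}}\circ\widehat{F}_C=\id$, because the maps obtained
in this way agree with those of Juh\'asz \cite[Theorem~1.4]{JZ}.
\end{proof}

\begin{rem}
The handles were used only to write $W=([0,1]\times V)\cup Z$, and nothing was
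assumed about how the concordance sits inside $Z$, beyond its being a disk with
one dividing arc there. For example, the same proof applies to the connected
sum of a strongly homotopy-ribbon concordance with an arbitrary 2-knot, since
the sum may be formed inside $Z$.
\end{rem}

\end{document}
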